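\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Cuspidal functions of affine quivers: a short proof of Hennecart's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
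Hennecart proved that, for an acyclic affine quiver over a finite field, the cuspidal functions of a given imaginary dimension are cut out among the regular cuspidal functions by one explicit linear equation. We give a short direct proof. It uses only the associativity of the Hall product and textbook properties of the defect. The dimension formula of Hua and Xiao, on which the original proof rests, becomes a corollary. The same counting lemma gives the values of the linear form on all tubes at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Hall algebra of a quiver over a finite field is generated by its primitive elements, also called cuspidal functions (Sevenhant and Van den Bergh, \cite{SV2}). For the Jordan quiver, the nilpotent ones correspond to the power sums among symmetric functions (\cite{Mac}). For cyclic quivers they were studied by Schiffmann (\cite{Sch1}) and Hubery (\cite{Hub1}). For acyclic affine quivers, Hennecart (\cite{Hen}) showed that in each imaginary dimension they form the kernel of an explicit linear form $L$ on the space of regular cuspidal functions.

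The substantial half of this theorem is that every function in the kernel is cuspidal. In \cite{Hen} this is deduced from an equality of dimensions. The dimension of the cuspidal space is taken from Hua and Xiao (\cite{HX}). That of the regular cuspidal space comes from Schiffmann's structure theorem for cyclic quivers and the table of periods of the tubes. The form $L$ is then studied through an embedding of the representations of the Kronecker quiver. Deng and Li (\cite{DL}) recently carried Hennecart's approach over to all tame hereditary algebras, and found the values of $L$ in closed form by Fourier transforms. Our purpose is to prove the theorem directly. If a regular cuspidal function $f$ is not cuspidal, we take a nonzero coefficient of its reduced comultiplication with the smallest defect, and deduce from it that $L(f)\neq0$. This requires no dimension formula, no reduction to the Kronecker quiver, no description of the tubes, and not even Green's theorem that the Hall algebra is a bialgebra.

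Section \ref{s2} lists the facts on affine quivers that we use. In Section \ref{s3} we recall the Hall algebra and prove a counting lemma. In Section \ref{s4} we construct the normalized basis of regular cuspidal functions and evaluate $L$ on it. In Section \ref{s5} we determine the kernel of $L$; that proof does not depend on Section \ref{s4}.

\subsection{The main results}
Throughout, $Q$ is an acyclic affine quiver, $\delta$ is its minimal positive imaginary root, $\F_q$ is any finite field and $r\geq1$. We write $\HH^{\cusp}[r\delta]$ and $\HH_{\RC}^{\cusp}[r\delta]$ for the spaces of cuspidal and of regular cuspidal functions of dimension $r\delta$ (see Section \ref{s3}).

\subsubsection{The kernel of the linear form}
Let $\chi_{r\delta}$ be the sum of all isomorphism classes of dimension $r\delta$, and set
\[
L:\HH_{\RC}^{\cusp}[r\delta]\longrightarrow\C,\qquad L(f)=(f,\chi_{r\delta})=\sum_{[M]}\frac{f(M)}{|\Aut(M)|}.
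\]
Only regular classes contribute to this sum.

\begin{theorem}[{\cite[Theorem 1.1]{Hen}}]\label{kernel}
We have $\HH^{\cusp}[r\delta]=\ker L$.
\end{theorem}

\subsubsection{The values of the linear form}
The tubes $\CC_x$ of $Q$ are indexed by the closed points $x$ of $\PP^1_{\F_q}$. For a partition $\lambda$ of length $l(\lambda)$, let $J_\lambda$ be the nilpotent representation of type $\lambda$ of the Jordan quiver over $\F_q$, and let $a_\lambda(q)=|\Aut(J_\lambda)|$. Put
\[
\xi(n,q)=\sum_{|\lambda|=n}\frac{\prod_{j=1}^{l(\lambda)-1}(1-q^j)}{a_\lambda(q)}.
\]

\begin{theorem}[\cite{Hen}, \cite{DL}]\label{values}
For each pair $(x,n)$ with $n\deg(x)=r$, there is a unique $f_{x,n}\in\HH_{\RC}^{\cusp}[r\delta]$ which is supported on $\CC_x$ and equals $1$ on all indecomposables of $\CC_x$ of dimension $r\delta$. These functions form a basis of $\HH_{\RC}^{\cusp}[r\delta]$, and
\[
L(f_{x,n})=\frac1{q^r-1}=\xi(n,q^{\deg(x)}).
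\]
\end{theorem}

Together, the two statements give the detailed form of the main theorem, \cite[Theorem 6.9]{Hen}. The value $1/(q^r-1)$ is due to Deng and Li.

\subsection{Sources of the arguments}
The statements above are known, and our contribution is the proof. Several of its ingredients come from earlier work. The easy inclusion $\HH^{\cusp}[r\delta]\subset\ker L$ is proved essentially as in \cite[Proposition 6.1]{Hen} and \cite[Section 2]{DL}. Splitting off direct summands by associativity is the mechanism of the cancellation theorem of \cite[Section 7.1]{Hen}. Combined with induction on the defect or the rank, it also appears in the work of Hubery (\cite{Hub2}) and of Deng and Ruan (\cite{DRu}) on Hall polynomials. Computing Hall numbers by sorting homomorphisms goes back to Ringel (\cite{Rin1}), and the use of a projective of defect $-1$ is classical (\cite{CB}).

\section{Representations of affine quivers}\label{s2}
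The two propositions of this section are standard; see \cite{DR}, \cite{Rin2}, and the accounts in \cite[\S\S7--9]{CB} and \cite[Section 3.6]{Sch2}. Representations are finite dimensional over $\F_q$, and $\hom$ means $\dim\Hom$.

\subsection{The defect}
Let $\langle-,-\rangle$ be the Euler form. The defect
\[
\partial M=\langle\delta,\dim M\rangle=-\langle\dim M,\delta\rangle\in\Z
\]
is additive on short exact sequences and vanishes in dimension $r\delta$. A representation is preprojective, regular or preinjective when all its indecomposable summands have, respectively, negative, zero or positive defect.

\begin{proposition}\label{standard}\leavevmode
\begin{enumerate}
\item If $M$ and $N$ belong to two different classes of the list ``preprojective, regular, preinjective'', and the class of $M$ comes first, then $\Hom(N,M)=0=\Ext^1(M,N)$.
\item The indecomposable preprojectives can be numbered $P_1,P_2,\dots$ so that $\Ext^1(P_s,P_t)=0$ for $s\leq t$.
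\item Two indecomposables of nonzero defect with the same dimension vector are isomorphic.
\end{enumerate}
\end{proposition}

Fix an extending vertex $i_0$, so that $\delta_{i_0}=1$. Let $P$ be the indecomposable projective at $i_0$. Thus $\Hom(P,M)\simeq M_{i_0}$ for all $M$, and $\partial P=-\delta_{i_0}=-1$.

\begin{lemma}\label{defect}\leavevmode
\begin{enumerate}
\item If $0\to B\to M\to A\to0$ is exact and $M$ is regular, then $\partial A=-\partial B\geq0$. In case of equality, $A$ and $B$ are regular.
\item If $M$ has a nonzero preprojective summand, then $M=M'\oplus M''$ with $M'$ indecomposable preprojective and $\Ext^1(M',M'')=0$.
\item We have $\partial(P/N)\geq0$ for every nonzero $N\subset P$. Moreover, $P$ embeds in every preprojective $B$ with $B_{i_0}\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Proposition \ref{standard}(1), $B$ has no preinjective summand and $A$ has no preprojective summand.

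(2) Take for $M'$ a summand $P_s$ with $s$ minimal.

(3) By Proposition \ref{standard}(1), a nonzero subrepresentation of a preprojective has defect at most $-1$. Hence $\partial(P/N)=-1-\partial N\geq0$. A nonzero morphism $P\to B$ has an image of negative defect, so its kernel is zero.
\end{proof}

\subsection{The tubes}
The next proposition is needed only for Theorem \ref{values}. Let $C_p$ be the cyclic quiver with vertex set $\Z/p\Z$; for $p=1$ it is the Jordan quiver.

\begin{proposition}\label{tubes}
The regular representations form an extension closed abelian subcategory, which is the direct sum of blocks $\CC_x$ indexed by the closed points of $\PP^1_{\F_q}$. Each $\CC_x$ is equivalent to the category of nilpotent representations of some $C_p$ over $\F_{q^{\deg(x)}}$. The dimension vectors of its $p$ simple objects are linearly independent, with sum $\deg(x)\delta$.
\end{proposition}

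So $\CC_x$ has objects of dimension $r\delta$ only if $r=n\deg(x)$ for an integer $n$. They then correspond to the nilpotent representations of $C_p$ of dimension $(n,\dots,n)$.

\section{The Hall algebra and a counting lemma}\label{s3}
\subsection{Definitions}
We refer to \cite{Sch2} for generalities. The Hall algebra $\HH$ is the space of finitely supported complex functions on the isomorphism classes of representations, and $[M]$ is the characteristic function of the class of $M$. Let $a_M=|\Aut(M)|$, and let $F^M_{A,B}$ be the number of subrepresentations of $M$ isomorphic to $B$ with quotient isomorphic to $A$. We use the untwisted product, which is associative with unit $[0]$, and Green's scalar product:
\[
[A][B]=\sum_{[M]}F^M_{A,B}[M],\qquad (f,g)=\sum_{[M]}\frac{f(M)\overline{g(M)}}{a_M}.
\]
Note that
\begin{equation}\label{split}
\Ext^1(A,B)=0\quad\Longrightarrow\quad [A][B]\text{ is a positive multiple of }[A\oplus B].
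\end{equation}
With $\nu=q^{1/2}$, and $E_\eta$ the middle term of an extension $\eta$, the comultiplication is
\begin{equation}\label{delta}
\Delta(f)(A,B)=\frac{\nu^{-\langle A,B\rangle}}{|\Ext^1(A,B)|}\sum_{\eta\in\Ext^1(A,B)}f(E_\eta)=\nu^{\langle A,B\rangle}a_Aa_B\,(f,[A][B]),
\end{equation}
where the second equality is Riedtmann's formula.

\subsection{Cuspidal functions and obstructions}
Let $f$ have dimension $r\delta$. It is \emph{cuspidal} if $\Delta(f)=f\otimes1+1\otimes f$, that is, if $(f,[A][B])=0$ for all nonzero $A,B$. It is \emph{regular cuspidal} if it is supported on regular representations and $(f,[A][B])=0$ for all nonzero regular $A,B$.

\begin{definition}
An \emph{obstruction} for $f\in\HH_{\RC}^{\cusp}[r\delta]$ is a pair $(A,B)$ of nonzero representations with $(f,[A][B])\neq0$. It is \emph{minimal} if $\partial A$ is the smallest possible among the obstructions for $f$.
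\end{definition}

If $(A,B)$ is an obstruction, some extension of $A$ by $B$ lies in the support of $f$, and $A,B$ are not both regular. Lemma \ref{defect}(1) gives
\begin{equation}\label{positive}
\dim A+\dim B=r\delta,\qquad \partial A=-\partial B\geq1.
\end{equation}

\subsection{The counting lemma}
\begin{lemma}\label{count}
Let $f\in\HH_{\RC}^{\cusp}[r\delta]$. Let $X\neq0$ be a representation with $\dim X\leq r\delta$ such that
\begin{enumerate}
\item[(a)] $\partial(X/N)\geq0$ for every nonzero $N\subset X$,
\item[(b)] $|\Hom(X,M)|=q^r$ for every $M$ in the support of $f$.
\end{enumerate}
Then
\[
(q^r-1)L(f)=a_X\sum_{[A]}(f,[A][X]).
\]
\end{lemma}
\begin{proof}
For $M$ in the support of $f$, sort the nonzero morphisms $X\to M$ by their kernel:
\[
q^r-1=\sum_{N\subsetneq X}a_{X/N}\sum_{[A]}F^M_{A,X/N}.
\]
Multiplying by $f(M)/a_M$ and summing over $[M]$, we get
\[
(q^r-1)L(f)=\sum_{N\subsetneq X}a_{X/N}\sum_{[A]}(f,[A][X/N]).
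\]
In a nonzero term with $N\neq0$ we would have $A\neq0$, since $\dim X/N<r\delta$. Then $(A,X/N)$ would be an obstruction, which (a) and \eqref{positive} forbid.
\end{proof}

\section{Regular cuspidal functions of the tubes}\label{s4}
\subsection{Existence and normalization}
The first lemma is known (\cite{Mac}, \cite{Sch1}). To be self-contained, we prove it by the usual argument that Fourier transforms preserve cuspidality (compare \cite{SV1}).

\begin{lemma}\label{exists}
If $r=n\deg(x)$, some nonzero $f\in\HH_{\RC}^{\cusp}[r\delta]$ is supported on $\CC_x$.
\end{lemma}
\begin{proof}
Since $\CC_x$ is a block, we may work with nilpotent representations of $C_p$ over $K=\F_{q^{\deg(x)}}$. Those of dimension $(n,\dots,n)$ are the nilpotent endomorphisms $u$ of degree $1$ of the graded space $V=\bigoplus_{j\in\Z/p\Z}K^n$. Let $Y$ be the set of endomorphisms of degree $-1$ with no stable graded subspace other than $0$ and $V$. It is not empty: take one component invertible with irreducible characteristic polynomial, and the others equal to the identity. For a nontrivial additive character $\psi$ of $K$, put
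\[
f(u)=\sum_{y\in Y}\psi(\tr(uy)).
\]
This depends only on the isomorphism class of $u$, and at $u=0$ its value is $|Y|\neq0$.

Let $V=A\oplus B$, where $(A,u_A)$ and $(B,u_B)$ are nonzero nilpotent representations. Their extensions are $(u_A\oplus u_B)+z$, where $z$ runs over the maps $A\to B$ of degree $1$, and each class in $\Ext^1(A,B)$ occurs equally often. The sum $\sum_z\psi(\tr(zy))$ vanishes unless $y(B)\subset B$, so it vanishes for all $y\in Y$. Hence $\Delta(f)(A,B)=0$ by \eqref{delta}.
\end{proof}

The second lemma is also known (\cite{GP}, \cite{BG}), and we recall its proof.

\begin{lemma}\label{indec}
A nonzero $f\in\HH_{\RC}^{\cusp}[r\delta]$ is nonzero on some indecomposable.
\end{lemma}
\begin{proof}
Choose $M$ in the support of $f$ with $\hom(M,M)$ minimal, and suppose $M=A\oplus B$ with $A,B\neq0$. If $0\to B\to E\to A\to0$ does not split, the identity of $B$ does not extend to $E$. Left exactness then gives $\hom(E,E)\leq\hom(E,M)<\hom(M,M)$, so $f(E)=0$. By \eqref{delta}, $\Delta(f)(A,B)$ is a nonzero multiple of $f(M)$. As $A$ and $B$ are regular, this is a contradiction.
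\end{proof}

\begin{proposition}\label{normal}
Let $f\in\HH_{\RC}^{\cusp}[r\delta]$ be supported on $\CC_x$. Then $f(X)=(q^r-1)L(f)$ for every indecomposable $X$ of dimension $r\delta$ in $\CC_x$.
\end{proposition}
\begin{proof}
With $n$, $p$, $K$ as above, let $\Lambda$ be the quotient of $KC_p$ by the paths of length $np$. The nilpotent representations of dimension $(n,\dots,n)$ are $\Lambda$-modules. The indecomposable ones are uniserial of length $np$, so they are the indecomposable projective $\Lambda$-modules. Hence $|\Hom(X,M)|=|K|^n=q^r$ for $M$ in the support of $f$. Quotients of $X$ have nonnegative defect by Lemma \ref{defect}(1). So Lemma \ref{count} applies, and its right-hand side reduces to the term $A=0$, which is $f(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{values}}
By \eqref{split}, a regular cuspidal function vanishes on representations with summands in two different tubes. It is therefore the sum of its restrictions to the tubes. These restrictions are regular cuspidal, because an extension of two regular representations lies in $\CC_x$ if and only if both of them do.

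Let $r=n\deg(x)$. By Proposition \ref{normal} and Lemma \ref{indec}, $L$ is injective on the subspace of $\HH_{\RC}^{\cusp}[r\delta]$ supported on $\CC_x$. By Lemma \ref{exists}, this subspace is a line. By Proposition \ref{normal} again, its element with $L=1/(q^r-1)$ is the required $f_{x,n}$.

It remains to identify this number with $\xi$. For the Jordan quiver, the power sum $p_n$ corresponds to the primitive element
\[
\sum_{|\lambda|=n}\ \prod_{j=1}^{l(\lambda)-1}(1-q^j)\,[J_\lambda]
\]
(\cite[Chapter III, (3.4) and \S7]{Mac}). Its value on $J_{(n)}$ is $1$, so in a tube of degree one of the Kronecker quiver it is the function $f_{x,n}$. Evaluating $L$ gives $\xi(n,q)=1/(q^n-1)$. This holds for every prime power, in particular for $q^{\deg(x)}$ with $x$ arbitrary. \qed

\section{Cuspidal functions of acyclic affine quivers}\label{s5}
\subsection{Proof of Theorem \ref{kernel}}
Let $f\in\HH^{\cusp}[r\delta]$. A nonregular $M$ of defect zero is decomposable and has a nonzero preprojective summand. By Lemma \ref{defect}(2) and \eqref{split}, $[M]$ is proportional to a product of two nonzero classes, so $f(M)=0$. Thus $f$ is regular cuspidal. Let $i$ be a sink, $S_i$ the simple representation at $i$, and $S=S_i^{\oplus r\delta_i}$. Every representation of dimension $r\delta$ has exactly one subrepresentation isomorphic to $S$, and it is proper. Hence $L(f)=\sum_{[A]\neq[0]}(f,[A][S])=0$.
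\medskip

Conversely, suppose that $f\in\HH_{\RC}^{\cusp}[r\delta]$ is not cuspidal, so that it has an obstruction. We show that $L(f)\neq0$. Vector space duality replaces $Q$ by the opposite quiver and changes the sign of the defect. It preserves regular cuspidality and $L(f)$, and sends a minimal obstruction $(A,B)$ to a minimal obstruction $(B^*,A^*)$.
\medskip

\emph{Step 1: Both terms of a minimal obstruction $(A,B)$ are indecomposable.} Since $\partial B<0$, Lemma \ref{defect}(2) gives $B=B'\oplus B''$ with $B'$ indecomposable preprojective and $\Ext^1(B',B'')=0$. By \eqref{split},
\[
(f,[A][B'][B''])\neq0.
\]
If $B''\neq0$, expanding $[A][B']$ yields an obstruction $(A',B'')$ with $\partial A'=\partial A+\partial B'<\partial A$, against minimality. So $B=B'$ is indecomposable, and by duality so is $A$.

In particular, by \eqref{positive} and Proposition \ref{standard}(3), if $(A,B)$ is a minimal obstruction, then
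\begin{equation}\label{unique}
(f,[A][B_1])=0\ \text{ for }B_1\not\simeq B,\qquad (f,[A_1][B])=0\ \text{ for }A_1\not\simeq A.
\end{equation}
Indeed, a nonzero value would give another minimal obstruction with the same dimension vectors.
\medskip

\emph{Step 2: We may assume that there is an obstruction $(A',P)$.} Let $(A,B)$ be a minimal obstruction. As $\dim A+\dim B=r\delta$, one of $A$ and $B$ is nonzero at $i_0$. After dualizing if necessary, we may assume that $B_{i_0}\neq0$. By Step 1, $B$ is preprojective, so Lemma \ref{defect}(3) gives an exact sequence $0\to P\to B\to C\to0$. Expanding $[C][P]$ and using \eqref{unique}, we find
\[
(f,[A][C][P])=F^B_{C,P}\,(f,[A][B])\neq0.
\]
Expanding $[A][C]$ instead, we obtain an obstruction $(A',P)$.
\medskip

\emph{Step 3: Conclusion.} The obstruction $(A',P)$ is minimal by \eqref{positive}, since $\partial A'=-\partial P=1$. Lemma \ref{count} applies to $X=P$: we have $\dim P\leq r\delta$ by \eqref{positive}, condition (a) is Lemma \ref{defect}(3), and condition (b) holds because $\Hom(P,M)\simeq M_{i_0}$. Together with \eqref{unique}, it gives
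\[
(q^r-1)L(f)=a_P\sum_{[A_1]}(f,[A_1][P])=a_P\,(f,[A'][P])\neq0.
\]
This proves the theorem. \qed

\subsection{Consequences}
We recover the explicit description of \cite[Theorem 1.2]{DL}, and with it the dimension of the cuspidal space computed in \cite{HX}.

\begin{cor}
The cuspidal functions of dimension $r\delta$ are the sums
\[
\sum_{\deg(x)\mid r}c_x\,f_{x,r/\deg(x)}\qquad\text{with}\qquad\sum_xc_x=0.
\]
In particular, $\HH^{\cusp}[r\delta]$ is a hyperplane of $\HH_{\RC}^{\cusp}[r\delta]$. Its dimension is one less than the number of closed points of $\PP^1_{\F_q}$ whose degree divides $r$.
\end{cor}
\begin{proof}
By Theorem \ref{values}, $L$ takes the same nonzero value on every element of the basis. Now apply Theorem \ref{kernel}.
\end{proof}

\end{document}
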